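# Fixed-gain boundary stabilization of reaction-diffusion PDEs with arbitrarily fast time-varying coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study boundary stabilization of reaction-diffusion PDEs whose coefficients are unknown, arbitrarily large and merely measurable in time. The coefficients are assumed piecewise analytic in space, with uniform bounds, on a fixed finite partition. We prove that, for every prescribed decay rate, one time-invariant feedback of finite rank stabilizes all such plants. No slow-variation condition is needed, and the coefficients are never measured. The result holds for strongly parabolic systems in any dimension, with discontinuous diffusion, advection and reaction, actuated on an arbitrarily small part of the boundary. For the 1D plant we add two event-triggered mechanisms: a zero-order hold with a minimal dwell-time, and a gain scheduler that needs no prior bounds and stops after finitely many events. The construction also gives one localized feedback that locally stabilizes every member of a uniformly analytic family of nonstationary Navier–Stokes flows.

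## 1. Introduction

Backstepping stabilizes a 1D reaction-diffusion equation from the boundary when the reaction coefficient $\lambda$ depends only on space [1]. When $\lambda$ also depends on time, so does the kernel, and its construction uses all time derivatives of $\lambda$ under a Gevrey condition [2, 3, 4]. An exception is the form $\lambda_1(x)+\lambda_2(t)$, for which a time-independent kernel suffices because multiplication by $\lambda_2(t)$ commutes with the transformation (see [5]).

Karafyllis, Espitia and Krstic [6] avoid time-varying kernels by freezing $\lambda$ and recomputing the gain at event times. They prove exponential stability when the Lipschitz constant of $\lambda$ in time is below a threshold that is exponentially small in $\sup|\lambda|$. Other approaches have other restrictions. Small-gain and Riccati designs for uncertain plants limit the size of the uncertainty [7, 8]. The feedback of Barbu, Rodrigues and Shirikyan [9] for nonstationary flows acts on any subdomain, but it is computed from the future of the reference flow. The explicit feedback of Kunisch and Rodrigues [10] needs no such preview, but it relies on a projection condition that is met by spreading actuators over the domain.

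The question behind these works is whether a localized actuator can stabilize a plant whose coefficients are large, fast and unpredictable. We show that it can, with a gain that is never updated, as soon as the coefficients are piecewise analytic in space (Theorem 3.5). This covers every model in which finitely many bounded signals multiply step functions, splines, polynomials or trigonometric profiles. For the plant of [6] we also obtain a piecewise constant control, a goal stated in the conclusion of that paper.

The idea is to build one quadratic Lyapunov function for all the plants out of weighted finite differences of high order. A nonzero function that vanishes beyond the actuated boundary cannot be analytic, so these differences are large. Diffusion dissipates them faster than analytic coefficients can produce them. Discontinuities are crossed one cell at a time, starting from the actuator.

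The closest earlier results concern stochastic control. Lü and Wang [11] and Liu and Wu [12] use spatial analyticity to obtain adapted null controls for parabolic equations on a torus, while Huang and Liu [13] give a counterexample with a smooth noise coefficient. Those works do not address a common feedback for unknown plants. Several of our ingredients are classical. The weights adapt the analyticity estimates of Morrey and Nirenberg [14] and of Foias and Temam [15], and extension by zero is the device of Holmgren's theorem. Working with the inverse of the Lyapunov operator is standard in quadratic stabilization [16, 17]. The two triggering rules are modeled on [18] and on [19, 20].

Section 2 describes the plants and the controllers. Section 3 contains the main results and their proofs. Section 4 gives an example and Section 5 concludes. A technical lemma is proved in the Appendix.

**Notation.** $\|\cdot\|_E$ is the norm of $L^2(E)$. On the spatial domain $\Omega$ we write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_1$ is the norm of $H^1(\Omega)$. We set $u[t]=u(t,\cdot)$ and $\mathcal Dz=(z,\nabla z)$. A family of functions is *uniformly analytic* on an open set $W$ if, for each compact $K\subset W$, there are $\Lambda_K,\rho_K>0$ such that all its members satisfy $|\partial^\alpha f|\le\Lambda_K\rho_K^{-|\alpha|}|\alpha|!$ on $K$ for all $\alpha$.

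## 2. Problem description and control design

Our starting point is the plant of [6],

$$u_t=\varepsilon u_{xx}+\lambda(t,x)u,\qquad u_x(t,0)=qu(t,0),\qquad u(t,1)=U(t)\ \text{ or }\ u_x(t,1)=U(t), \tag{2.1}$$

with $x\in(0,1)$, $\varepsilon>0$ and $q\in(-\infty,+\infty]$. The value $q=+\infty$ means $u(t,0)=0$.

**Assumption 2.1.** The function $\lambda$ is measurable. There are points $1=x_0>x_1>\dots>x_p=0$ and constants $\bar\lambda,\rho>0$ such that each $\lambda[t]$ is smooth on each interval $(x_j,x_{j-1})$, with
$$|\partial_x^n\lambda(t,x)|\le\bar\lambda\,\rho^{-n}n!,\qquad n\ge0.$$

No relation between $\bar\lambda$, $\rho$, $p$ and $\varepsilon$ is imposed, and no regularity in time.

We treat (2.1) as a case of a general system. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $B$ an open ball centered on $\partial\Omega$. The control acts on $\Gamma=B\cap\partial\Omega$. Let $\Gamma_D\supset\Gamma$ be relatively open in $\partial\Omega$, let $\beta\in L^\infty(\partial\Omega)$, and put
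$$V=\{z\in H^1(\Omega;\mathbb R^m): z=0\text{ on }\Gamma_D\},\qquad \mathfrak a_{\mathsf A}(u,z)=\int_\Omega\mathcal Du\cdot\mathsf A\,\mathcal Dz+\int_{\partial\Omega}\beta\,u\cdot z .$$
The blocks of the matrix $\mathsf A$ are the reaction, advection and diffusion coefficients. The plant is

$$\frac d{dt}\langle u,\zeta\rangle+\mathfrak a_{\mathsf A[t]}(u,\zeta)=0\quad(\zeta\in V),\qquad u=U\text{ on }\Gamma,\qquad u=0\text{ on }\Gamma_D\setminus\Gamma. \tag{2.2}$$

Boundedness and strong parabolicity mean that

$$|\mathsf A|\le\Lambda,\qquad X\cdot\mathsf AX\ge\varepsilon|X|^2\quad\text{whenever }X=(0,X')\in\mathbb R^m\times\mathbb R^{md}. \tag{2.3}$$

**Assumption 2.2.** The function $\mathsf A$ is measurable in $(t,x)$, and every profile $\mathsf A[t]$ belongs to a family $\mathcal C$ of the following kind. Put $O_0=B\setminus\overline\Omega$. There are connected open sets $W_1,\dots,W_p\subset\Omega\cup B$ such that, with $O_j=O_{j-1}\cup W_j$:

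1. $W_j\cap O_{j-1}\neq\emptyset$ for each $j$, and $\Omega\setminus O_p$ has measure zero.
2. Each $\mathsf A\in\mathcal C$ agrees almost everywhere on $(\Omega\cap W_j)\setminus O_{j-1}$ with a function $\mathsf A_j$ defined on $W_j$. The functions $\mathsf A_j$ satisfy (2.3) and form a uniformly analytic family on $W_j$.

A typical case is a polyhedral mesh with bounded, uniformly parabolic polynomial coefficients of bounded degree on each cell. There $W_j$ is a cell together with a small ball centered on a face that it shares with an earlier cell or with $\Gamma$.

Plant (2.1) with Dirichlet actuation is the case $\mathsf A=\operatorname{diag}(-\lambda,\varepsilon)$ and $B=(\frac12,\frac32)$. We take $\beta(1)=0$, and $\beta(0)=\varepsilon q$ if $q<\infty$; if $q=\infty$ we put $0$ in $\Gamma_D$. Assumption 2.1 implies Assumption 2.2 with $W_j=(x_j,x_{j-1}+\frac12\min\{\rho,1\})$. Indeed, the Taylor series from the left at $x_{j-1}$ extends $\lambda[t]$ to $W_j$, with constants $2\bar\lambda$ and $\rho/2$.

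### 2.1. Control design

Let $\Psi=(\psi_1,\dots,\psi_N)$ be a finite family in $H^1(\Omega;\mathbb R^m)$ whose traces vanish on $\partial\Omega\setminus\Gamma$. Define
$$Sz=\sum_l\langle\psi_l,z\rangle\psi_l,\qquad k_l=(I+S)^{-1}\psi_l .$$
We use the invertible integral transformation

$$z=(I+S)^{-1}u=u-\sum_l\langle k_l,u\rangle\psi_l,\qquad u=z+Sz, \tag{2.4}$$

and the feedback

$$U(t)=\sum_l\langle k_l,u[t]\rangle\,\psi_l|_\Gamma . \tag{2.5}$$

With this feedback, the boundary conditions in (2.2) say exactly that $z[t]\in V$. For (2.1) with Dirichlet actuation, (2.5) reads

$$U(t)=\int_0^1k(y)u(t,y)\,dy,\qquad k=\sum_l\psi_l(1)k_l . \tag{2.6}$$

**Definition 2.3.** The family $\Psi$ is a *certificate of rate $\sigma$* if there is $c>0$ such that

$$\mathfrak a_{\mathsf A}(z+Sz,z)\ge\sigma\langle z+Sz,z\rangle+c\|z\|_1^2\qquad\text{for all }z\in V,\ \mathsf A\in\mathcal C. \tag{2.7}$$

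### 2.2. Well-posedness analysis

We use Lions' theorem [21, Chapter 3]. Let $V\subset H$ be separable Hilbert spaces with dense continuous embedding. Let $b_t$ be uniformly bounded bilinear forms on $V$, measurable in $t$, with $b_t(z,z)\ge c\|z\|_V^2-C\|z\|_H^2$ and $c>0$. Then, for each initial value in $H$, the equation $\frac d{dt}(z,\zeta)_H+b_t(z,\zeta)=0$, $\zeta\in V$, has a unique solution in $C^0(\mathbb R_+;H)\cap L^2_{\rm loc}(\mathbb R_+;V)$. It satisfies $\frac d{dt}\|z\|_H^2=-2b_t(z,z)$. The result also holds with a right-hand side in $L^2_{\rm loc}(\mathbb R_+;V^*)$, with the corresponding energy identity.

**Proposition 2.4.** *For any family $\Psi$ as above, any measurable $\mathsf A$ satisfying (2.3) and any $u_0\in L^2$, system (2.2), (2.5) has a unique solution $u\in C^0(\mathbb R_+;L^2)\cap L^2_{\rm loc}(\mathbb R_+;H^1)$ with $u[0]=u_0$. The function $\mathcal V=\langle u,z\rangle$ satisfies*

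$$\dot{\mathcal V}=-2\,\mathfrak a_{\mathsf A[t]}(z+Sz,z),\qquad G^{-2}\|u\|^2\le\mathcal V\le\|u\|^2,\qquad G:=\Big(1+\sum_l\|\psi_l\|^2\Big)^{1/2}. \tag{2.8}$$

*Proof.* By (2.3), Young's inequality and the trace inequality, there is $\mu>0$ such that

$$\mathfrak a_{\mathsf A}(z,z)\ge\tfrac\varepsilon4\|z\|_1^2-\mu\|z\|^2 . \tag{2.9}$$

Also $|\mathfrak a_{\mathsf A}(Sz,z)|\le C\|z\|\|z\|_1$. Apply Lions' theorem to $b_t(z,\zeta)=\mathfrak a_{\mathsf A[t]}(z+Sz,\zeta)$, taking for $H$ the space $L^2$ with inner product $\langle z+Sz,\zeta\rangle$. The bounds on $\mathcal V$ follow from $I\le I+S\le G^2I$. ∎

### 2.3. Event-triggered mechanisms

Both mechanisms concern (2.1) with Dirichlet actuation. We fix $\sigma>0$, set $t_0=0$, and use the convention $\inf\emptyset=+\infty$.

**Definition 2.5 (event-triggered hold).** Given a kernel $k$ and $R>0$, apply the constant input $U(t)=\langle k,u[t_j]\rangle$ on $[t_j,t_{j+1})$, where
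$$t_{j+1}=\inf\big\{t>t_j:\ |\langle k,u[t]-u[t_j]\rangle|>Re^{-\sigma(t-t_j)}\|u[t_j]\|\big\}.$$

**Definition 2.6 (gain scheduling without a model).** Enumerate as $\Psi^0,\Psi^1,\dots$ all finite families of polynomials that have rational coefficients and vanish at $0$. Let $k^j$ and $G_j$ be given by (2.6) and (2.8) for $\Psi^j$. Apply $U(t)=\langle k^j,u[t]\rangle$ on $[t_j,t_{j+1})$, where
$$t_{j+1}=\inf\big\{t>t_j:\ \|u[t]\|>2G_je^{-\sigma(t-t_j)}\|u[t_j]\|\big\}.$$

The second mechanism uses none of $\lambda,\bar\lambda,\rho,x_j,\varepsilon,q$.

## 3. Analysis of the closed-loop system and main results

### 3.1. Existence of a certificate

Let $W\subset\mathbb R^d$ be bounded and open, and let $\gamma,h\in(0,1)$. For $1\le i\le d$ and $n\ge0$ define
$$\phi=\min\{1,\operatorname{dist}(\cdot,\mathbb R^d\setminus W)\},\qquad \phi_n=\max\{0,\phi-(n+1)h\},\qquad D_if=\frac{f(\cdot+h\mathbf e_i)-f}{h},$$
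$$T_{in}f=\frac{\gamma^n}{n!}\,\phi_n^{n+1}D_i^nf,\qquad [f]_h^2=\sum_{i,n}\|T_{in}f\|_W^2,\qquad Q_h=\sum_{i,n}T_{in}^*T_{in}.$$
The sums are finite, since $\phi_n=0$ for large $n$. Where $\phi_n(x)>0$, the segment from $x$ to $x+nh\mathbf e_i$ lies in $W$. Hence $[f]_h\le C_h\|f\|_W$. The operator $Q_h$ is bounded and nonnegative on $L^2(W)$, and it maps $H^1(W)$ to $H^1$ functions with compact support in $W$. For a vector field $y$ we write $\operatorname{curl}y=(\partial_iy_j-\partial_jy_i)_{i,j}$.

The point of the next lemma is that no constant depends on $h$.

**Lemma 3.1.**

(a) *$[f]_h\le\sqrt d\,\|f\|_W+2\gamma[\nabla f]_h$.*

(b) *If $|\partial_i^n\mathsf A|\le\Lambda\rho^{-n}n!$ on $W$ for all $i,n$, and $\gamma\le\rho/2$, then $[\mathsf AF]_h\le2\Lambda[F]_h$.*

(c) *There are $\gamma_0,C_0>0$, depending only on $d,\varepsilon,\Lambda,\rho$, with the following property. If $\mathsf A$ satisfies (2.3) and the derivative bounds in (b), then for $\gamma\le\gamma_0$, $w\in H^1(W)$ and $F\in L^2(W)$,*
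$$\int_W\mathcal D(Q_hw)\cdot(\mathsf A\,\mathcal Dw+F)\ge\frac\varepsilon4[\mathcal Dw]_h^2-C_0\big(\|w\|_W^2+[F]_h^2\big).$$

(d) *If $\operatorname{div}y=0$ and $\gamma\le1/16$, then $[\mathcal Dy]_h\le C(d)\big([\operatorname{curl}y]_h+\|y\|_W\big)$.*

*Proof.* See Appendix A. ∎

**Lemma 3.2.** *Let $W$ be connected and $\gamma$ fixed. Suppose that $h_k\to0$, that $w_k\to w$ in $L^2(W)$, and that $[w_k]_{h_k}$ is bounded. If $w$ vanishes on a nonempty open subset of $W$, then $w=0$.*

*Proof.* Let $K\subset W$ be a closed box and put $\theta=\frac12\min_K\phi$. For fixed $n$ and large $k$ we have $\phi_n\ge\theta$ on $K$. Moreover $D_i^nw_k\to\partial_i^nw$ in distributions. Therefore
$$\|\partial_i^nw\|_K\le C\,\theta^{-n-1}\gamma^{-n}n!\qquad\text{for all }i,n,$$
with $C=\sup_k[w_k]_{h_k}$. Thus $w|_K$ is an analytic function of $x_i$ with values in $L^2$ of the other variables. If $w$ vanishes on a smaller box inside $K$, we extend that box in one coordinate at a time and find $w=0$ on $K$. The conclusion follows because $W$ is connected. ∎

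From now on every $z\in V$ is extended by zero to $\Omega\cup B$. Since $z=0$ on $\Gamma$, the extension belongs to $H^1(\Omega\cup B)$ and has the same norm.

The next lemma controls one cell in terms of the cells that are closer to the actuator.

**Lemma 3.3.** *Let Assumption 2.2 hold, and let $1\le j\le p$ and $\delta>0$. There are a constant $C$ and a nonnegative self-adjoint integral operator $S_j$, with kernel in $C_c^\infty(W_j\times W_j)$, such that*

$$\mathfrak a_{\mathsf A}(S_jz,z)\ge\|z\|_{W_j}^2-3\delta\|z\|_1^2-C\|z\|_{O_{j-1}}^2\qquad\text{for all }z\in V,\ \mathsf A\in\mathcal C. \tag{3.1}$$

*Proof.* Write $O=O_{j-1}$.

*Step 1: an estimate uniform in $h$.* By the Hölder and Sobolev inequalities, we can choose a connected open set $W\Subset W_j$ that meets $O$ and satisfies

$$\|z\|_{W_j\setminus W}^2\le\delta\|z\|_1^2\qquad(z\in V). \tag{3.2}$$

Fix analyticity constants for the family $\{\mathsf A_j\}$ on a compact neighborhood of $\overline W$ in $W_j$. Then fix $\gamma$ and $C_0$ as in Lemma 3.1(c).

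Let $J$ be convolution with a smooth, even, nonnegative mollifier of small radius $\eta$. On $W$ we have
$$J(\mathsf A_j\mathcal Dz)=\mathsf A_j\,\mathcal D(Jz)+F,\qquad \|F\|_W\le C\eta\|z\|_1,$$
because the $\mathsf A_j$ are uniformly Lipschitz near $\overline W$. For each $h$, choose $\eta=\eta(h)\le h$ so small that $[F]_h\le\|z\|_1$ for all $z$ and all $\mathsf A$.

The operator $P_h=JQ_hJ$ is nonnegative and has a kernel in $C_c^\infty(W_j\times W_j)$. Move the outer $J$ to the other factor and apply Lemma 3.1(c) with $w=Jz$. This gives

$$\int_{W_j}\mathcal D(P_hz)\cdot\mathsf A_j\mathcal Dz\ge\frac\varepsilon4[Jz]_h^2-2C_0\|z\|_1^2 . \tag{3.3}$$

*Step 2: choice of $h$.* We claim that for every $M>0$ there are $h$ and $C$ such that

$$M\|z\|_W^2\le[Jz]_h^2+\|z\|_1^2+C\|z\|_O^2\qquad(z\in V). \tag{3.4}$$

Otherwise, taking $h=1/k$ and $C=k$, we find $z_k\in V$ with $\|z_k\|_W=1$ and
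$$[Jz_k]_{1/k}^2+\|z_k\|_1^2+k\|z_k\|_O^2<M .$$
By Rellich's theorem a subsequence converges in $L^2$. Its limit $z$ satisfies $\|z\|_W=1$ and $z=0$ on $O$. Since $\eta(1/k)\to0$, also $Jz_k\to z$ in $L^2(W)$. This contradicts Lemma 3.2.

Choose $M$ with $(8C_0+\varepsilon)/(\varepsilon M)\le\delta$, take $h$ from (3.4), and put $S_j=4P_h/(\varepsilon M)$. Then (3.2)–(3.4) give

$$\int_{W_j}\mathcal D(S_jz)\cdot\mathsf A_j\mathcal Dz\ge\|z\|_{W_j}^2-2\delta\|z\|_1^2-C\|z\|_O^2 . \tag{3.5}$$

*Step 3: passing from $\mathsf A_j$ to $\mathsf A$.* The boundary integral in $\mathfrak a_{\mathsf A}(S_jz,z)$ is zero, since $z=0$ on $\Gamma$ and $S_jz=0$ on $\partial\Omega\setminus\Gamma$. Hence $\mathfrak a_{\mathsf A}(S_jz,z)$ differs from the left-hand side of (3.5) by
$$E_{\mathsf A}(z)=\int_{\Omega\cap W_j\cap O}\mathcal D(S_jz)\cdot(\mathsf A-\mathsf A_j)\,\mathcal Dz .$$
It remains to prove that $|E_{\mathsf A}(z)|\le\delta\|z\|_1^2+C\|z\|_O^2$ for some $C$.

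If not, there are $\mathsf A^k\in\mathcal C$ and $z_k\in V$ with $\|z_k\|_1=1$ and $|E_{\mathsf A^k}(z_k)|>\delta+k\|z_k\|_O^2$. The left-hand side is bounded, so $\|z_k\|_O\to0$. As $O$ is open, $\mathcal Dz_k\rightharpoonup0$ weakly in $L^2(O)$.

By Assumption 2.2 and the Arzelà–Ascoli theorem, the families $\mathcal C$ and $\{\mathsf A_j\}$ are precompact in $L^2$. Along a subsequence, $\mathsf A^k-\mathsf A_j^k$ therefore converges in $L^2(\Omega\cap W_j)$. Along a further subsequence $\mathcal D(S_jz_k)$ converges uniformly, because $S_j$ has a smooth kernel. Thus $E_{\mathsf A^k}(z_k)$ pairs a strongly convergent sequence with a weakly null one, and it tends to zero. This is a contradiction. ∎

**Theorem 3.4.** *Under Assumption 2.2, for every $\sigma>0$ there is a certificate of rate $\sigma$ whose members belong to $C_c^\infty(\Omega\cup B;\mathbb R^m)$.*

*Proof.* Subtracting $\sigma I$ from the zero-order block of $\mathsf A$ replaces $\mathfrak a_{\mathsf A}(u,z)$ by $\mathfrak a_{\mathsf A}(u,z)-\sigma\langle u,z\rangle$. It preserves Assumption 2.2, with a larger $\Lambda$. So it suffices to prove (2.7) with $\sigma=0$.

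We construct, for $j=p,p-1,\dots,0$, nonnegative operators $S^{(j)}$ with smooth compactly supported kernels, and constants $c_j,\mu_j>0$, such that

$$\mathfrak a_{\mathsf A}(z+S^{(j)}z,z)\ge c_j\|z\|_1^2-\mu_j\|z\|_{O_j}^2\qquad(z\in V,\ \mathsf A\in\mathcal C). \tag{3.6}$$

For $j=p$ this is (2.9), with $S^{(p)}=0$. Suppose (3.6) holds for some $j\ge1$. Apply Lemma 3.3 with $3\delta=c_j/(2\mu_j)$ and put $S^{(j-1)}=S^{(j)}+\mu_jS_j$. Since $\|z\|_{O_j}^2\le\|z\|_{W_j}^2+\|z\|_{O_{j-1}}^2$, we obtain (3.6) for $j-1$, with $c_{j-1}=c_j/2$.

Every $z\in V$ vanishes on $O_0$. Hence $\mathfrak a_{\mathsf A}(z+S^{(0)}z,z)\ge c_0\|z\|_1^2$.

Finally, $S^{(0)}$ is compact and nonnegative on $L^2(\Omega\cup B)$, so $S^{(0)}=\sum_l\langle\psi_l,\cdot\rangle\psi_l$ with orthogonal eigenfunctions $\psi_l$. These lie in the range of $S^{(0)}$, hence in $C_c^\infty(\Omega\cup B)$. The operator $S^{(0)}$ is also compact from $L^2$ to $H^1$, so the partial sums converge in the norm of $\mathcal L(L^2,H^1)$. A long enough partial sum $S$ satisfies (2.7) with $c=c_0/2$. ∎

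### 3.2. Exponential stability analysis

**Theorem 3.5 (main result).** *Let $\mathcal C$ be as in Assumption 2.2 and let $\sigma>0$. There are a time-invariant feedback (2.5) of finite rank and a constant $G$ with the following property. For every measurable $\mathsf A$ with profiles in $\mathcal C$ and every $u_0\in L^2$, the closed-loop system (2.2), (2.5) has a unique solution, and*

$$\|u[t]\|\le Ge^{-\sigma(t-s)}\|u[s]\|\qquad\text{for all }t\ge s\ge0. \tag{3.7}$$

*Proof.* Use the certificate of Theorem 3.4. By (2.7) and (2.8), $\dot{\mathcal V}\le-2\sigma\mathcal V$. The bounds on $\mathcal V$ in (2.8) give (3.7). ∎

**Corollary 3.6.** *Given $\varepsilon,q,\bar\lambda,\rho,x_0,\dots,x_p$ and $\sigma>0$, there are $k\in C^\infty([0,1])$ and $\kappa,G>0$ such that (3.7) holds for plant (2.1) and every $\lambda$ satisfying Assumption 2.1, under*
$$u(t,1)=\int_0^1k(y)u(t,y)\,dy\qquad\text{or}\qquad u_x(t,1)=-\kappa\Big(u(t,1)-\int_0^1k(y)u(t,y)\,dy\Big).$$

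*Proof.* The first case is Theorem 3.5. For the second, let $\widehat V$ be the space obtained from $V$ by dropping the condition $z(1)=0$. Write $z\in\widehat V$ as $z^0+z(1)x$ with $z^0\in V$. The forms in (2.7) are uniformly bounded on $\widehat V$. So (2.7) for $z^0$ and Young's inequality give $\kappa,c'>0$ with
$$\mathfrak a_{\mathsf A}(z+Sz,z)+\varepsilon\kappa z(1)^2\ge\sigma\langle z+Sz,z\rangle+c'\|z\|_1^2\qquad(z\in\widehat V).$$
By (2.4), the Neumann feedback is $U=-\kappa z(1)$. The closed loop is therefore governed on $\widehat V$ by the form $\mathfrak a_{\mathsf A[t]}(z+Sz,\zeta)+\varepsilon\kappa z(1)\zeta(1)$. We conclude as before. ∎

**Remark 3.7.** The term $c\|z\|_1^2$ in (2.7) gives a margin. The same gain tolerates any measurable perturbation of $\mathsf A$ with sufficiently small supremum norm. Also, the proof never uses how $\mathsf A[t]$ is generated. Estimate (3.7) therefore holds for all solutions of nonlinear plants whose coefficients depend on the state, provided that their profiles stay in $\mathcal C$.

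### 3.3. Avoidance of the Zeno phenomenon and stability under event-triggering

Throughout this subsection the plant is (2.1) with Dirichlet actuation, and Assumption 2.1 holds.

**Proposition 3.8.** *For every $k\in L^2(0,1)$ and $R>0$, the mechanism of Definition 2.5 has a dwell-time $\tau>0$ that is independent of $u_0$ and $\lambda$. In particular, the closed-loop solution exists for all $t\ge0$.*

*Proof.* Hold the input at $U=\langle k,u[t_j]\rangle$. Lions' theorem applied to $u-Ux$ gives a unique solution, with $\|u[t]\|\le C\|u[t_j]\|$ on $[t_j,t_j+1]$. For $\tilde k\in C_c^\infty(0,1)$,
$$\Big|\frac d{dt}\langle\tilde k,u\rangle\Big|=|\langle\varepsilon\tilde k''+\lambda\tilde k,u\rangle|\le C_{\tilde k}\|u\|.$$
Hence, on that interval,
$$|\langle k,u[t]-u[t_j]\rangle|\le C\big(2\|k-\tilde k\|+C_{\tilde k}(t-t_j)\big)\|u[t_j]\|.$$
Choose $\tilde k$, and then $\tau\le1$, so that the factor multiplying $\|u[t_j]\|$ is at most $Re^{-\sigma}$ for $t-t_j\le\tau$. ∎

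**Theorem 3.9.** *Let $k$ and $G$ come from a certificate of rate $2\sigma$. For all sufficiently small $R>0$, the piecewise constant control of Definition 2.5 gives*
$$\|u[t]\|\le4Ge^{-\sigma t}\|u_0\|\qquad(t\ge0).$$
*The same bound holds for periodic updates with any period at most $\tau$.*

*Proof.* Put $e(t)=U(t)-\langle k,u[t]\rangle$ and $m(t)=\sup_{s\le t}e^{\sigma s}\|u[s]\|$. For both update rules, $|e(t)|\le Re^{-\sigma t}m(t)$. Fix $T$ with $Ge^{-\sigma T}\le\frac12$.

Let $s\le t\le s+T$. Let $u^*$ solve the closed loop under (2.6) with $u^*[s]=u[s]$, and put $v=u-u^*$. Then $v$ solves the PDE, with $v[s]=0$ and $v(\cdot,1)=\langle k,v\rangle+e$.

Choose a smooth function $\vartheta>0$ on $[0,1]$ with $\vartheta(1)=1$ and $\|k\|\|\vartheta\|\le\frac12$, and with $\vartheta'(0)\le q\vartheta(0)$ if $q<\infty$. Let $M=\bar\lambda+\varepsilon\max|\vartheta''/\vartheta|$. Then $e^{Mt}\vartheta(x)$ is a supersolution. The weak maximum principle gives, for $r\in[s,t]$,
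$$|v(r,x)|\le g\,e^{M(r-s)}\vartheta(x),\qquad g:=\operatorname*{ess\,sup}_{r\in[s,t]}e^{-M(r-s)}|v(r,1)|<\infty .$$
The boundary condition now yields $g\le g/2+\sup_{[s,t]}|e|$. Thus $\|v[t]\|\le C_1\sup_{[s,t]}|e|$, with $C_1=2e^{MT}\|\vartheta\|$. Applying (3.7) to $u^*$, with rate $2\sigma$, we get
$$e^{\sigma t}\|u[t]\|\le Ge^{-\sigma(t-s)}m(s)+C_1e^{\sigma T}R\,m(t).$$
Take $s=0$ if $t\le T$, and $s=t-T$ otherwise. It follows that
$$m(t)\le G\|u_0\|+\big(\tfrac12+C_1e^{\sigma T}R\big)m(t).$$
This proves the claim when $C_1e^{\sigma T}R\le\frac14$. ∎

**Theorem 3.10.** *Under the scheduler of Definition 2.6 there are at most $j^*$ events after $t_0$, and*
$$\|u[t]\|\le\Big(\prod_{j=0}^{j^*}2G_j\Big)e^{-\sigma t}\|u_0\|\qquad(t\ge0).$$
*The integer $j^*$ depends only on $\sigma,\varepsilon,q$ and the data of Assumption 2.1.*

*Proof.* Inequality (2.7) survives, with $c/2$ in place of $c$, under $H^1$-small changes of the $\psi_l$. Rational polynomials vanishing at $0$ are dense in $\{\psi\in H^1(0,1):\psi(0)=0\}$. By Theorem 3.4, some $\Psi^{j^*}$ is therefore a certificate of rate $\sigma$.

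Every stage is well posed by Proposition 2.4. If $u[t_j]=0$, the solution stays zero and no further event occurs. Otherwise $t_{j+1}>t_j$ by continuity. If stage $j^*$ is reached, (3.7) shows that it never ends. Multiplying the bounds enforced at the successive stages gives the estimate. ∎

### 3.4. Nonstationary flows

Let $d\in\{2,3\}$, $\nu>0$, and let $\omega\subset\Omega$ be nonempty and open. In this subsection $H$ and $V$ are the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega;\mathbb R^d)$. The deviation $u$ from a reference Navier–Stokes flow $\bar u$ satisfies

$$u_t-\nu\Delta u+(\bar u\cdot\nabla)u+(u\cdot\nabla)\bar u+(u\cdot\nabla)u+\nabla\pi=U,\qquad\operatorname{div}u=0,\qquad u|_{\partial\Omega}=0. \tag{3.8}$$

By a Leray–Hopf solution we mean a weak solution in $L^\infty_{\rm loc}(\mathbb R_+;H)\cap L^2_{\rm loc}(\mathbb R_+;V)$, weakly continuous in $H$, that satisfies the energy inequality on $[s,t]$ for $s=0$ and almost every $s$, and all $t>s$. For a bounded linear feedback, the usual Galerkin construction [22] provides such solutions.

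**Theorem 3.11.** *Let $\mathcal F$ be a family of divergence-free fields that is bounded in $W^{1,\infty}(\Omega)$ and uniformly analytic on $\Omega$. Let $\sigma>0$. There are a finite-rank operator $\mathcal K:H\to C_c^\infty(\omega;\mathbb R^d)$ and constants $r,G>0$ with the following property. For every measurable $\bar u$ with profiles in $\mathcal F$, every Leray–Hopf solution of (3.8) with $U=\mathcal Ku$ and $\|u_0\|\le r$ satisfies $\|u[t]\|\le Ge^{-\sigma t}\|u_0\|$ for all $t\ge0$.*

*Proof.* Let $\mathfrak a$ be the form of the linear part of (3.8). After an integration by parts,
$$\mathfrak a^\sigma(u,z):=\mathfrak a(u,z)-\sigma\langle u,z\rangle=\nu\int_\Omega\nabla u:\nabla z+\int_\Omega u\cdot\mathsf B\,\mathcal Dz .$$
The matrices $\mathsf B$, built from $\bar u$, $\nabla\bar u$ and $\sigma$, are bounded and uniformly analytic on $\Omega$.

We follow Lemma 3.3 with $W_j=\Omega$ and $O=\omega$, but take
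$$P_h=J\operatorname{curl}^*Q_h\operatorname{curl}J .$$
This operator is nonnegative, and its range consists of divergence-free test functions. Put $y=Jz$ and $w=\operatorname{curl}y$. Then
$$\mathfrak a^\sigma(P_hz,z)=\nu\int\nabla(Q_hw):\nabla w+\int\operatorname{curl}^*(Q_hw)\cdot J(\mathsf B\,\mathcal Dz).$$
This is the integral in Lemma 3.1(c), with $\mathsf A=\operatorname{diag}(0,\nu I)$ and with $F$ a fixed linear image of $J(\mathsf B\,\mathcal Dz)$.

Choose $\eta(h)$ as before, so that $[J(\mathsf B\,\mathcal Dz)-\mathsf B\,\mathcal Dy]_h\le\|z\|_1$. For small $\gamma$, parts (b), (d) and (a) of Lemma 3.1 give successively
$$[F]_h\le C\big([\mathcal Dy]_h+\|z\|_1\big)\le C'\big([w]_h+\|z\|_1\big)\le C''\big(\gamma[\mathcal Dw]_h+\|z\|_1\big).$$
The constants are independent of $\gamma$ and $h$. Fix $\gamma$ small enough to absorb $C_0[F]_h^2$ in part (c). Using (d) once more,
$$\mathfrak a^\sigma(P_hz,z)\ge\frac\nu8[\mathcal Dw]_h^2-C\|z\|_1^2\ge c[Jz]_h^2-C'\|z\|_1^2,$$
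with constants independent of $h$. This replaces (3.3). Step 2 of Lemma 3.3 applies in the same way, and Step 3 is not needed.

As in Theorem 3.4, we obtain a nonnegative finite-rank operator $S$, built from divergence-free test functions, such that
$$\mathfrak a^\sigma(z+Sz,z)\ge2c\|z\|_1^2-\kappa\|z\|_\omega^2\qquad(z\in V)$$
for some $c,\kappa>0$. Let $(\chi_i)\subset C_c^\infty(\omega;\mathbb R^d)$ be an orthonormal basis of $L^2(\omega;\mathbb R^d)$. By Rellich's theorem there is $L$ such that
$$\kappa\|z\|_\omega^2\le\kappa\sum_{i\le L}\langle\chi_i,z\rangle^2+c\|z\|_1^2\qquad(z\in V).$$
Define
$$K=S(I+S)^{-1},\qquad z=(I+S)^{-1}u=u-Ku,\qquad \mathcal Ku=-\kappa\sum_{i\le L}\langle\chi_i,z\rangle\chi_i,$$
and put $\mathcal V=\langle u,z\rangle=\|u\|^2-\langle Ku,u\rangle$.

The operator $K$ has finite rank and a smooth divergence-free range. The weak formulation therefore gives the derivative of $\langle Ku,u\rangle$, and the nonlinear term in it satisfies $|\langle(u\cdot\nabla)u,Ku\rangle|\le C\|u\|^3$. Subtract this identity from the energy inequality. Since $\mathcal V$, $\|u\|^2$ and $\|z\|^2$ are comparable, there are $c_1,C>0$ with
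$$\mathcal V(t)\le\mathcal V(s)+\int_s^t\big(-2\sigma\mathcal V-c_1\mathcal V+C\mathcal V^{3/2}\big)$$
for $s=0$ and almost every $s$, and all $t>s$.

Suppose $\mathcal V(0)<(c_1/C)^2$. The continuous function $\mathcal V(0)+\int_0^t(C\mathcal V^{3/2}-c_1\mathcal V)_+$ dominates $\mathcal V$, and it cannot increase while it is below $(c_1/C)^2$. So it is constant, and the last two terms of the integrand above have a nonpositive sum. It follows that $\mathcal V(t)\le e^{-2\sigma t}\mathcal V(0)$. ∎

Unlike the feedback of [9], which requires no analyticity, $\mathcal K$ is constant in time and is the same for all the reference flows.

## 4. An example

The simulations in [6] use $\varepsilon=1$ and
$$\lambda(t,x)=10+\frac{50}{\cosh^2(5(t-1))}+7\cos(5\pi t)+\frac{50}{\cosh^2(5x)} .$$
Since $\lambda(1,0)=103$, the sufficient condition of [6] allows only time-Lipschitz constants below $e^{-400}$, so it does not cover this example.

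Consider the much larger family
$$\lambda(t,x)=\frac{\theta_0(t)}{\cosh^2\big(5(x-s(t))\big)}+\sum_{j=1}^p\theta_j(t)\,\mathbf 1_{(x_j,x_{j-1})}(x),\qquad|\theta_j(t)|\le\Theta .$$
Here $s$ and the $\theta_j$ are arbitrary real measurable functions. Thus the hot spot may jump, and each zone may switch independently at any rate.

We have $|\cosh(5\xi)|^2\ge\frac12$ for $|\operatorname{Im}\xi|\le\pi/20$. Cauchy's estimates then give Assumption 2.1 with $\bar\lambda=3\Theta$ and $\rho=\pi/20$. For every $\Theta$ and $\sigma$, one kernel stabilizes the whole family at rate $\sigma$, with either a continuous or a piecewise constant input. If $\Theta$ and the zones are unknown, Theorem 3.10 applies.

## 5. Conclusion

Piecewise analyticity in space removes the restrictions on the size, the speed and the knowledge of time-varying coefficients in boundary stabilization. One fixed gain achieves any decay rate. In 1D it admits an event-triggered piecewise constant implementation, and finitely many gain updates suffice when no bounds are known.

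The results have three limits. The step $h$ is chosen by compactness, so we give no bound on the gain or on the overshoot $G$; since (2.7) is affine in $S$, convex optimization is a natural way to search for good gains. The discontinuities must stay at fixed locations. Finally, we do not cover coefficients that are only $C^1$ in space, which [6] allows when they vary slowly enough.

## Appendix A. Proof of Lemma 3.1

All norms are taken in $L^2(W)$. Put $c_n=\gamma^n/n!$ and
$$r_{in}(f)=(n+1)c_n\big\|\mathbf 1_{\{\phi_n>0\}}\phi_n^nD_i^nf\big\|,\qquad r(f)^2=\sum_{i,n}r_{in}(f)^2 .$$
Since $\phi_n\le1$ and $|\nabla\phi_n|\le\mathbf 1_{\{\phi_n>0\}}$ almost everywhere,

$$\|T_{in}f\|\le r_{in}(f),\qquad\|\nabla(T_{in}f)-T_{in}\nabla f\|\le r_{in}(f). \tag{A.1}$$

**(a)** For $n\ge1$,
$$D_i^nf(x)=\frac1h\int_0^hD_i^{n-1}\partial_if(x+s\mathbf e_i)\,ds .$$
Because $\phi$ is 1-Lipschitz, $\phi_n(x)\le\phi_{n-1}(x+s\mathbf e_i)$ for $0\le s\le h$. Minkowski's inequality gives
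$$r_{in}(f)\le\gamma\,\frac{n+1}n\,\|T_{i,n-1}\nabla f\| .$$
Also $r_{i0}(f)\le\|f\|$. Therefore

$$[f]_h\le r(f)\le\sqrt d\,\|f\|+2\gamma[\nabla f]_h . \tag{A.2}$$

**(b)** The discrete Leibniz rule reads
$$D_i^n(\mathsf AF)(x)=\sum_{k=0}^n\binom nk(D_i^k\mathsf A)\big(x+(n-k)h\mathbf e_i\big)\,D_i^{n-k}F(x).$$
Where $\phi_n(x)>0$, the differences of $\mathsf A$ are averages of $\partial_i^k\mathsf A$ over a segment in $W$, so they are bounded by $\Lambda\rho^{-k}k!$. Moreover
$$c_n\binom nk k!\,\rho^{-k}=c_{n-k}(\gamma/\rho)^k,\qquad\phi_n^{n+1}\le\phi_{n-k}^{n-k+1}.$$
Hence

$$T_{in}(\mathsf AF)=\mathsf A(\cdot+nh\mathbf e_i)\,T_{in}F+Y_{in},\qquad\|Y_{in}\|\le\Lambda\sum_{k=1}^n(\gamma/\rho)^k\|T_{i,n-k}F\| . \tag{A.3}$$

For $\gamma\le\rho/2$, Young's convolution inequality gives

$$\Big(\sum_{i,n}\|Y_{in}\|^2\Big)^{1/2}\le\frac{2\Lambda\gamma}\rho[F]_h\le\Lambda[F]_h . \tag{A.4}$$

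This proves (b).

**(c)** We have $Q_hw=\sum c_n^2(D_i^n)^*(\phi_n^{2n+2}D_i^nw)$, and $\mathcal D$ commutes with differences. Differentiating the weight, we obtain for every $Z\in L^2(W)$
$$\int_W\mathcal D(Q_hw)\cdot Z=\sum_{i,n}\int_W\big(T_{in}\mathcal Dw+E_{in}\big)\cdot T_{in}Z,$$
where
$$E_{in}=2(n+1)c_n\phi_n^n\,\big(0,\nabla\phi_n\otimes D_i^nw\big),\qquad\|E_{in}\|\le2r_{in}(w).$$
By (2.3), every $X=(X_0,X')$ satisfies
$$X\cdot\mathsf AX\ge\tfrac\varepsilon2|X|^2-\mu_*|X_0|^2,\qquad \mu_*=\tfrac\varepsilon2+\Lambda+2\Lambda^2/\varepsilon .$$
Take $Z=\mathsf A\,\mathcal Dw+F$ and write $\mathcal N=[\mathcal Dw]_h$. By (A.3), (A.4), part (b) and the Cauchy–Schwarz inequality, the integral is at least
$$\frac\varepsilon2\mathcal N^2-\mu_*[w]_h^2-\mathcal N\Big(\frac{2\Lambda\gamma}\rho\mathcal N+[F]_h\Big)-2r(w)\big(2\Lambda\mathcal N+[F]_h\big).$$
By (A.2), $[w]_h\le r(w)\le\sqrt d\,\|w\|+2\gamma\mathcal N$. Choose $\gamma_0\le\min\{\frac12,\frac\rho2\}$ so that
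$$8\mu_*\gamma_0^2+\frac{2\Lambda\gamma_0}{\rho}+8\Lambda\gamma_0\le\frac\varepsilon8 .$$
For $\gamma\le\gamma_0$ the integral is then at least
$$\frac{3\varepsilon}8\mathcal N^2-C\,\mathcal N\big(\|w\|+[F]_h\big)-C\big(\|w\|^2+[F]_h^2\big),$$
with $C=C(d,\varepsilon,\Lambda)$. Young's inequality proves (c).

**(d)** The field $g=T_{in}y$ has compact support in $W$, so
$$\|\nabla g\|^2=\tfrac12\|\operatorname{curl}g\|^2+\|\operatorname{div}g\|^2 .$$
The product rule and $\operatorname{div}y=0$ give
$$\|\operatorname{curl}g\|\le\|T_{in}\operatorname{curl}y\|+2r_{in}(y),\qquad\|\operatorname{div}g\|\le r_{in}(y).$$
Together with (A.1) and (A.2), this yields
$$[\nabla y]_h\le[\operatorname{curl}y]_h+4r(y)\le[\operatorname{curl}y]_h+4\sqrt d\,\|y\|+8\gamma[\nabla y]_h .$$
For $\gamma\le1/16$ the last term is absorbed. Part (a) then bounds $[y]_h$, which proves (d). ∎
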